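\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\scat}{\mathrm{scat}}
\newcommand{\Amin}{A_{\min}}
\newcommand{\Ccont}{C_{\rm cont}}
\newcommand{\Cqo}{C_{\rm qo}}
\newcommand{\vH}{v_{H^2}}
\newcommand{\vL}{v_{\rm Low}}
\newcommand{\That}{\widehat T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof that the $hp$-FEM with PML truncation\\
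is free of the pollution effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galkowski, Lafontaine, Spence, and Wunsch studied the $hp$-FEM for the
variable-coefficient Helmholtz equation outside an analytic Dirichlet obstacle,
truncated by a radial perfectly-matched layer (PML). They proved that the method is
quasioptimal, uniformly in the wavenumber $k$, if $hk/p$ is small, $p\geq C\log k$,
and the solution operator grows at most polynomially in $k$.

We give a short proof of this theorem that needs no pseudodifferential operators,
functional calculus, or heat-flow estimates. We replace the coefficients by
band-limited ones, which changes the solution negligibly, and then differentiate the
equation only $O(\log k)$ times. For so few derivatives, $H^2$ regularity and the
binomial theorem give all the bounds required. The argument also removes the hypothesis
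that the coefficients are analytic near the obstacle: smoothness is enough.

\medskip\noindent\textbf{Keywords:} Helmholtz equation, perfectly-matched layer,
$hp$ finite elements, pollution effect, elliptic regularity.

\medskip\noindent\textbf{AMS subject classifications:} 35J05, 65N12, 65N30.
\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Recap of the scattering problem and its truncation by a PML}
\label{sec:setting}

Let $d\in\{2,3\}$, $r:=|x|$, and $B_R:=\{r<R\}$. The obstacle $\Omega_-\subset\R^d$ is
a bounded open set, possibly empty, with smooth boundary $\Gamma_D$ and connected
exterior $\Omega_+:=\R^d\setminus\overline{\Omega_-}$. The real symmetric
positive-definite matrix $A_\scat$ and the positive function $c_\scat$ are $C^\infty$
on $\overline{\Omega_+}$. Fix $R_1$ such that $B_{R_1}$ contains $\overline{\Omega_-}$
and the supports of $I-A_\scat$ and $1-c_\scat$. The exterior Dirichlet problem is
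\begin{equation}\label{eq:EDP}
-c_\scat^2\nabla\cdot(A_\scat\nabla u)-k^2u=g\ \text{ in }\Omega_+,\qquad
u|_{\Gamma_D}=0,\qquad \partial_ru-\ri ku=o(r^{(1-d)/2}).
\end{equation}
We use the norm $\|w\|_{H^1_k}^2:=\|\nabla w\|_{L^2}^2+k^2\|w\|_{L^2}^2$.

\begin{definition}[Polynomial boundedness]\label{def:poly}
Let $K\subset[k_0,\infty)$ with $k_0>0$. The solution operator of \eqref{eq:EDP} is
\emph{polynomially bounded on $K$} if there is $M\geq0$ with the following property.
For each $R>0$ there is $C>0$ such that
$\|u\|_{H^1_k(\Omega_+\cap B_R)}\leq Ck^M\|g\|_{L^2}$ whenever $k\in K$ and
$\supp g\subset B_R$.
\end{definition}

This property always holds after removing a set of wavenumbers of arbitrarily small
measure \cite{LSW21}.

\paragraph{The PML problem.}
Let $f\in C^\infty([0,\infty);\R)$ satisfy $f=0$ on $[0,R_1]$, $f'>0$ on
$(R_1,\infty)$, and $f(r)=r$ for large $r$. If $d=3$, assume also that $f(r)/r$ is
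nondecreasing. For $0<\theta<\pi/2$ put
\[
s_1:=1+\ri f'(r)\tan\theta,\qquad s_2:=1+\ri r^{-1}f(r)\tan\theta,\qquad
\Pi:=xx^T/r^2 .
\]
Define $A:=A_\scat$ and $b:=c_\scat^{-2}$ for $r\leq R_1$, and
\begin{equation}\label{eq:Ab}
b:=s_1s_2^{d-1},\qquad A:=b\,\big(s_1^{-2}\Pi+s_2^{-2}(I-\Pi)\big)
\qquad\text{for }r\geq R_1 .
\end{equation}
Let $\Omega_\tr\supset B_{R_\tr}$, with $R_\tr>R_1$, be a bounded open set with boundary
$\Gamma_\tr$, and let $\Omega:=\Omega_\tr\cap\Omega_+$. Set
\[
L:=-\nabla\cdot(A\nabla)-k^2b,\qquad
a(v,w):=\int_\Omega A\nabla v\cdot\overline{\nabla w}-k^2b\,v\overline w ;
\]
thus $b^{-1}L$ is the complex-scaled operator $P_\theta-k^2$ of \cite{GLS23,GLSW24}.
Given a bounded antilinear functional $G$ on $H^1_0(\Omega)$, the PML problem is to find
$v\in H^1_0(\Omega)$ with
\begin{equation}\label{eq:PML}
a(v,w)=G(w)\quad\text{for all }w\in H^1_0(\Omega).
\end{equation}

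\paragraph{The finite-element spaces.}
These are the spaces of \cite[\S5]{MS10}, \cite[\S5.1.1]{MS11}. The domain $\Omega$ is
triangulated exactly by curved simplices $T=F_T(\That)$, where $\That$ is the reference
simplex, and neighbouring element maps induce the same parametrisation of a shared edge
or face. Each map factors as $F_T=\Psi_T\circ\ell_T$, with $\ell_T$ affine and, for a
fixed constant $\Upsilon$,
\begin{equation}\label{eq:mesh}
|D\ell_T|\leq\Upsilon h,\quad |(D\ell_T)^{-1}|\leq\Upsilon h^{-1},\quad
|(D\Psi_T)^{-1}|\leq\Upsilon,\quad
|\partial^\alpha\Psi_T|\leq\Upsilon^{|\alpha|}|\alpha|!\ \ (|\alpha|\geq1).
\end{equation}
Since $\Omega$ is bounded, we may assume that $h\leq\Upsilon$. With $\PP_p$ the
polynomials of total degree at most $p$, let
$V_N:=\{w\in H^1_0(\Omega):w\circ F_T\in\PP_p\text{ for all }T\}$. A Galerkin solution
is a function $v_N\in V_N$ with $a(v_N,w_N)=G(w_N)$ for all $w_N\in V_N$.

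\subsection{The main result: quasioptimality of the $hp$-FEM}

\begin{theorem}[Quasioptimality with PML truncation]\label{thm:main}
In the setting of \S\ref{sec:setting}, let $\Gamma_D$ be analytic or empty, let
$\Gamma_\tr$ be $C^{1,1}$, and let the solution operator of \eqref{eq:EDP} be
polynomially bounded on $K$. Given $\epsilon,C_2>0$, there exist $k_1,C_1,\Cqo>0$ such
that the following holds whenever
\begin{equation}\label{eq:range}
k\in K\cap[k_1,\infty),\qquad \epsilon\leq\theta\leq\pi/2-\epsilon,\qquad
R_\tr\geq R_1(1+\epsilon).
\end{equation}
For every $G$, the problem \eqref{eq:PML} has a unique solution $v$. If, in addition,
\begin{equation}\label{eq:threshold}
hk/p\leq C_1\qquad\text{and}\qquad p\geq C_2\log k,
\end{equation}
then there is a unique Galerkin solution $v_N$, and
\[
\|v-v_N\|_{H^1_k(\Omega)}\leq\Cqo\min_{w_N\in V_N}\|v-w_N\|_{H^1_k(\Omega)} .
\]
\end{theorem}

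Since $\dim V_N\sim(p/h)^d$, quasioptimality is attained with $O(k^d)$ degrees of
freedom; i.e., there is no pollution effect. We make three remarks on the statement.
\begin{itemize}
\item Theorem \ref{thm:main} contains the main theorem of Galkowski, Lafontaine, Spence,
and Wunsch \cite[Theorem 1.12]{GLSW24}. There $C_2$ is taken large, and either
$\Omega_-=\emptyset$ or $A_\scat$ and $c_\scat$ are analytic near the obstacle. That
$C_2$ may be arbitrary is already known; see \cite{GS25,GMS26}.
\item In \cite{GMS26} the coefficients need only be Gevrey at the boundary, and
\cite[\S1.5]{GMS26} asks whether smoothness alone suffices. For Dirichlet obstacles,
Theorem \ref{thm:main} shows that it does.
\item The constants depend on $\Omega_\tr$ only through $\Upsilon$ and the constant in
the $H^2$ estimate \eqref{eq:H2} below.
\end{itemize}

\subsection{The decomposition behind Theorem \ref{thm:main}}

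Let $X:=H^2(\Omega)\cap H^1_0(\Omega)$, with the $H^2$ norm, and write $\|\cdot\|$ for
the norm of $L^2(\Omega)$. As recalled in \S\ref{sec:basic}, $L:X\to L^2(\Omega)$ is
invertible under \eqref{eq:range}; we denote its inverse by $S$.

\begin{theorem}[Decomposition of the PML solution]\label{thm:decomp}
Under the hypotheses of Theorem \ref{thm:main}, given $\epsilon,C_2>0$, there exist
$C,k_1>0$ such that the following holds under \eqref{eq:range}. Let $n$ be the largest
even integer with $n\leq C_2\log k$. For each $g\in L^2(\Omega)$ we can write
$Sg=\vH+\vL$, where $\vH\in X$, $\vL\in X\cap C^n(\overline\Omega)$, $\vL$ vanishes
outside $B_{R_1(1+\epsilon)}$, and
\begin{equation}\label{eq:decomp}
\|\vH\|_{H^2(\Omega)}\leq C\|g\|,\qquad
\|\partial^\alpha\vL\|_{L^\infty(\Omega)}\leq Ck^{M+4}(Ck)^{|\alpha|}\|g\|
\quad\text{for }|\alpha|\leq n .
\end{equation}
\end{theorem}

This statement is deliberately weaker than the decompositions in \cite{GLSW24}, which
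control all derivatives of the low-frequency part. It is all that Theorem
\ref{thm:main} requires.

\subsection{The ideas behind the proof, and previous work}

\paragraph{Previous proofs.}
Splitting the solution into an $H^2$ part and a regular part goes back to Melenk and
Sauter \cite{MS10,MS11}; for an elementary account with constant coefficients and no
obstacle, see \cite{Sp23}. There are two approaches for variable coefficients.

The first filters the data, and is developed by Bernkopf, Chaumont-Frelet, and Melenk
\cite{BCM25}. It relies on analytic regularity, and so requires piecewise-analytic
coefficients.

The second filters the solution. In \cite{GLSW24}, which builds on
\cite{LSW22,GLSW23}, the filter is a function of a black-box reference operator, and it
is analysed using the semiclassical calculus and analytic estimates for the heat
equation. The later proofs in \cite{GS25,GMS26} also use functions of a self-adjoint
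operator. In \cite{GMS26} this is an auxiliary operator whose coefficients are Gevrey
near the boundary, and the proof combines pseudolocality in space and in frequency with
Gevrey elliptic regularity. That paper also covers Neumann and penetrable obstacles,
and \cite{Ga26} extends it to Cartesian PMLs; we do not treat these problems.

Our proof follows the first approach, and the first two ingredients below are what allow
it to handle smooth coefficients.

\paragraph{Ingredient 1: only $O(\log k)$ derivatives matter.}
If $hk/p$ is small, each derivative in \eqref{eq:decomp} reduces the approximation error
by a fixed factor. Hence $n\sim\log k$ derivatives overcome any power of $k$.

\paragraph{Ingredient 2: band-limited coefficients.}
Removing the frequencies above $k^{1/2}$ from $A$ and $b$ changes them by
$O(k^{-\infty})$, and so changes the polynomially bounded operator $S$ negligibly. A
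derivative of the new coefficients costs $k^{1/2}$, while one of the solution is allowed
to cost $k$. When the equation is differentiated $n$ times, the terms with a derivative
on a coefficient therefore have total relative size $(1+k^{-1/2})^n-1$, which is small.
Truncating coefficients in this way is a familiar device for wave equations with rough
coefficients \cite{Sm98}, and the auxiliary operator of \cite{GMS26} also serves to
improve the coefficients. The induction over tangential and normal derivatives is a
short form of that of Morrey and Nirenberg \cite{MN57}; see \cite[Chapter 5]{Me02} for
parameter-explicit versions.

\paragraph{Ingredient 3: contraction.}
One solve of a coercive problem reduces general data to band-limited data plus a
remainder of half the size. This argument is taken, with minor changes, from
\cite{MS11,BCM25}.

\paragraph{Results quoted without proof.}
Apart from classical facts (standard elliptic regularity and the inequalities of
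Bernstein and Markov), we use two results, on which \cite{GLSW24} also relies. They are
the well-posedness of the continuous PML problem (Theorem \ref{thm:GLS}) and the
$p$-version interpolation of $H^2$ functions (Theorem \ref{thm:MS}). No result of
\cite{GLSW24} is used.

\subsection{Outline of the rest of the paper}

Section \ref{sec:FEM} deduces Theorem \ref{thm:main} from Theorem \ref{thm:decomp}, and
Section \ref{sec:decomp} proves Theorem \ref{thm:decomp}. Throughout, we assume
\eqref{eq:range}, and $n$ is as in Theorem \ref{thm:decomp}. The letters $C$ and $c$
denote positive constants independent of $k,n,\theta,h,p$, and the data. We increase
$k_1$ finitely many times without comment. In particular, $n\geq10$,
$n\geq\frac12C_2\log k$, and any expression $Cn^3$ that we meet is at most $k^{1/2}$.

\section{Proof of Theorem \ref{thm:main} using Theorem \ref{thm:decomp}}\label{sec:FEM}

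\subsection{The G\aa rding inequality and well-posedness}\label{sec:basic}

The coefficients $A$ and $b$ are smooth and are constant for large $r$. We extend them
smoothly into $\Omega_-$. Each of their derivatives is then bounded on $\R^d$, uniformly
in $\theta$, and $|b|\geq c$ on $\Omega_+$.

For $r\geq R_1$ we have $1\leq|s_j|\leq C$ and $\phi_j:=\arg s_j\in[0,\pi/2-c]$. The
eigenvalues of $A$ on the ranges of the real orthogonal projections $\Pi$ and $I-\Pi$
have arguments $\pm(\phi_2-\phi_1)$ if $d=2$, and $2\phi_2-\phi_1$ and $\phi_1$ if
$d=3$. In the second case $\phi_2\leq\phi_1$, because $(f/r)'\geq0$ means $f/r\leq f'$.
All these arguments thus have modulus at most $\pi/2-c$. Hence there is $\Amin>0$ with
$\Re(A\xi\cdot\overline\xi)\geq\Amin|\xi|^2$ on $\Omega_+$ for all
$\xi\in\mathbb C^d$. With $\mu:=\Amin+\sup|b|$, we obtain, on $H^1_0(\Omega)$,
\begin{equation}\label{eq:Garding}
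|a(v,w)|\leq\Ccont\|v\|_{H^1_k}\|w\|_{H^1_k},\qquad
\Re a(w,w)+\mu k^2\|w\|^2\geq\Amin\|w\|_{H^1_k}^2 .
\end{equation}
Since $\partial\Omega$ is $C^{1,1}$, every $w\in H^1_0(\Omega)$ with $Lw\in L^2(\Omega)$
lies in $X$ \cite[Theorem 4.18]{Mc00}, with
$\|w\|_{H^2}\leq C(\|\nabla\cdot(A\nabla w)\|+\|w\|_{H^1})$. Together with
\eqref{eq:Garding}, this gives
\begin{equation}\label{eq:H2}
\|w\|_{H^2(\Omega)}\leq C\big(\|Lw\|+k^2\|w\|\big).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{GLS23}, polynomially bounded case}]\label{thm:GLS}
Let the solution operator of \eqref{eq:EDP} be polynomially bounded on $K$. Given
$\epsilon>0$, there are $C,k_1>0$ such that, under \eqref{eq:range} and for every
Lipschitz $\Omega_\tr\supset B_{R_\tr}$, the following holds. For each
$g\in L^2(\Omega)$ there is exactly one $v\in H^1_0(\Omega)$ with $b^{-1}Lv=g$, and
$\|v\|\leq Ck^{M-1}\|g\|$.
\end{theorem}

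By Theorem \ref{thm:GLS} and \eqref{eq:H2}, $S=L^{-1}$ exists and
\begin{equation}\label{eq:S}
\|S\|_{L^2\to X}\leq Ck^{M+1}.
\end{equation}
It follows that \eqref{eq:PML} has at most one solution. It also has a solution for
every $G$: use \eqref{eq:Garding} and the Lax--Milgram lemma to solve
$(L+\mu k^2)v_0=G$ in $H^1_0(\Omega)$, and take $v=v_0+S(\mu k^2v_0)$.

\subsection{Derivatives of products and compositions}

For a function $u$ on an open set $U$, let
\[
[u]_{m,\lambda}:=\max_{|\alpha|\leq m}\lambda^{-|\alpha|}
\|\partial^\alpha u\|_{L^\infty(U)},
\]
taking the maximum over the entries if $u$ is vector- or matrix-valued. If $u$ is
analytic, in the sense that $|\partial^\alpha u|\leq C^{|\alpha|+1}|\alpha|!$, then
$[u]_{n,Cn}\leq C$. We repeatedly use the binomial theorem in the form
\begin{equation}\label{eq:binom}
\sum_{\gamma\leq\alpha}\binom\alpha\gamma t^{|\gamma|}=(1+t)^{|\alpha|}.
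\end{equation}

\begin{lemma}[Products and compositions]\label{lem:calc}
Let $\rho>0$, $\lambda\geq n\rho$, and $m\leq n$.

(i) $[\varphi u]_{m,\lambda}\leq\re\,[\varphi]_{m,\rho}[u]_{m,\lambda}$.

(ii) If $\Phi:U'\to U$ satisfies $[D\Phi]_{n,\rho}\leq C_0$ with $C_0\geq1$, then
$[u\circ\Phi]_{m,\sigma\lambda}\leq[u]_{m,\lambda}$, where $\sigma:=\re dC_0$.
\end{lemma}

\begin{proof}
Part (i) follows from Leibniz's rule and \eqref{eq:binom} with
$t=\rho/\lambda\leq1/n$. Part (ii) is clear for $m=0$. If it holds for $m-1$, then the
chain rule and (i) give
\[
[\partial_j(u\circ\Phi)]_{m-1,\sigma\lambda}
\leq\re dC_0\max_i[(\partial_iu)\circ\Phi]_{m-1,\sigma\lambda}
\leq\sigma\max_i[\partial_iu]_{m-1,\lambda}\leq\sigma\lambda[u]_{m,\lambda},
\]
and so it holds for $m$.
\end{proof}

\subsection{Approximation of $Sg$ by piecewise polynomials}

\begin{theorem}[{\cite[Definition 5.3, Theorem B.4, and proof of Theorem 5.5]{MS10}}]
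\label{thm:MS}
There are linear operators $\pi_p:H^2(\That)\to\PP_p$, $p\geq1$, such that

(a) $p\|u-\pi_pu\|_{L^2(\That)}+\|u-\pi_pu\|_{H^1(\That)}
\leq Cp^{-1}|u|_{H^2(\That)}$;

(b) $\pi_pq=q$ on $\partial\That$ for all $q\in\PP_p$;

(c) if $u\in X$, then the functions $\pi_p(u\circ F_T)\circ F_T^{-1}$ on the elements
$T$ together form an element of $V_N$.
\end{theorem}

Properties (b) and (c) express the element-by-element construction of $\pi_p$: it
interpolates at the vertices and then minimises a norm of the error on each edge and
each face. See also \cite{MR20}.

Write $\dist(u):=\min_{w_N\in V_N}\|u-w_N\|_{H^1_k(\Omega)}$. Given $u\in X$ and
arbitrary $q_T\in\PP_p$, the polynomial $q_T+\pi_p(u\circ F_T-q_T)$ agrees with
$\pi_p(u\circ F_T)$ on $\partial\That$, by (b). By (c), these polynomials define an
element of $V_N$. Applying (a) to $u\circ F_T-q_T$ and scaling with \eqref{eq:mesh}, we
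find that, if $hk/p\leq1$,
\begin{equation}\label{eq:broken}
\dist(u)^2\leq C\,\frac{h^{d-2}}{p^2}\sum_T\min_{q\in\PP_p}
|u\circ F_T-q|_{H^2(\That)}^2 .
\end{equation}

To bound the summands we use a Jackson inequality with explicit dependence on $n$. Its
proof uses the Legendre operator of the simplex, as in \cite{BS00}; for related
estimates see \cite[Appendix C]{MS10} and \cite[Appendix B]{GMS26}.

\begin{lemma}[Approximation on the simplex]\label{lem:Jackson}
If $p\geq n$ and $u$ is $C^n$ on the closure of $\That$, then
\[
\min_{q\in\PP_p}\|u-q\|_{H^2(\That)}\leq C^np^{5-n}
\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^\infty(\That)} .
\]
\end{lemma}

\begin{proof}
After an affine change of variables, $\That=\{x_i>0,\ \sum x_i<1\}$. We may assume that
the maximum on the right is at most $1$, and that the Taylor polynomial of $u$ of degree
$n-1$ at the origin is zero. Then
$|\partial^\alpha u|\leq1/(n-|\alpha|)!\leq\re^nn^{|\alpha|-n}$ for $|\alpha|\leq n$;
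i.e., $[u]_{n,n}\leq(\re/n)^n$. Let
\[
\mathcal D:=-\sum_{i,j}\partial_i\,(\delta_{ij}x_i-x_ix_j)\,\partial_j .
\]
Lemma \ref{lem:calc}(i) with $\rho=1$ gives
$[\mathcal Dz]_{m-2,n}\leq Cn^2[z]_{m,n}$ for $2\leq m\leq n$. Therefore
$\|\mathcal D^{n/2}u\|_{L^\infty}\leq C^n$.

On each face of $\That$, the coefficient matrix of $\mathcal D$ annihilates the normal,
so $\mathcal D$ is symmetric in $L^2(\That)$ without boundary conditions. Also,
$\mathcal D-m(m+d)$ maps $\PP_m$ into $\PP_{m-1}$. Hence $\mathcal D=m(m+d)$ on the
orthogonal complement of $\PP_{m-1}$ in $\PP_m$, and the projection $u_m$ of $u$ onto
this complement satisfies $\|u_m\|_{L^2}\leq C^nm^{-n}$ for $m\geq1$. Markov's
inequality $\|\nabla q\|_{L^2(\That)}\leq Cm^2\|q\|_{L^2(\That)}$ for $q\in\PP_m$
(see \cite{Di92}), used twice, now gives
\[
\Big\|u-\sum_{m\leq p}u_m\Big\|_{H^2}\leq C^n\sum_{m>p}m^{4-n}\leq C^np^{5-n}.
\qedhere
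\]
\end{proof}

\begin{lemma}[Approximation of the PML solution]\label{lem:eta}
There is $C>0$ such that, if \eqref{eq:threshold} holds with $C_1$ sufficiently small,
then $\dist(Sg)\leq C(h/p)\|g\|$ for all $g\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Write $Sg=\vH+\vL$ as in Theorem \ref{thm:decomp}. By \eqref{eq:mesh},
$|\vH\circ F_T|_{H^2(\That)}\leq Ch^{2-d/2}\|\vH\|_{H^2(T)}$, so \eqref{eq:broken} with
$q=0$ gives $\dist(\vH)\leq C(h/p)\|g\|$.

Since $[D\Psi_T]_{n,Cn}\leq C$, Lemma \ref{lem:calc}(ii) and \eqref{eq:decomp} give
$[\vL\circ\Psi_T]_{n,Ck}\leq Ck^{M+4}\|g\|$. The derivatives of $\vL\circ F_T$ of order
$n$ are therefore bounded by $(Chk)^nk^{M+4}\|g\|$. At most $Ch^{-d}$ elements meet
$B_{R_1(1+\epsilon)}$. Since $p\geq n$, \eqref{eq:broken} and Lemma \ref{lem:Jackson}
yield
\[
\dist(\vL)\leq C^nh^{-1}p^{4-n}(hk)^nk^{M+4}\|g\|
=\frac hp\,C^nh^3k^{M+9}\Big(\frac{hk}p\Big)^{n-5}\|g\|
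\leq\frac hp\,k^{M+9}(CC_1)^{n/2}\|g\|,
\]
where we used $h\leq\Upsilon$, $n-5\geq n/2$, and $C_1\leq1$. As
$n/2\geq\frac14C_2\log k$, we have $k^{M+9}(CC_1)^{n/2}\leq1$ once
$CC_1\leq\exp(-4(M+9)/C_2)$.
\end{proof}

\subsection{The duality argument and the end of the proof}

We conclude with the argument of Schatz \cite{Sc74}, in the form given by Sauter
\cite{Sa06}. Let $v_N$ be a Galerkin solution and $e:=v-v_N$, so that $a(e,\cdot)$
vanishes on $V_N$. The matrix $A$ is symmetric and $V_N$ is closed under complex
conjugation. Hence, by Lemma \ref{lem:eta},
\[
\|e\|^2=a\big(e,\overline{S\overline e}\big)
\leq\Ccont\|e\|_{H^1_k}\dist(S\overline e)\leq C\frac hp\|e\|_{H^1_k}\|e\| .
\]
Reducing $C_1$ if necessary, we get $\mu k^2\|e\|^2\leq\frac12\Amin\|e\|_{H^1_k}^2$.
Then \eqref{eq:Garding} gives, for every $w_N\in V_N$,
\[
\tfrac12\Amin\|e\|_{H^1_k}^2\leq\Re a(e,e)=\Re a(e,v-w_N)
\leq\Ccont\|e\|_{H^1_k}\|v-w_N\|_{H^1_k}.
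\]
This is quasioptimality with $\Cqo=2\Ccont/\Amin$. Taking $G=0$, so that $v=0$, shows
that Galerkin solutions are unique. They therefore exist, since $V_N$ is
finite-dimensional. \qed

\section{Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

Fix $\chi\in C^\infty_{\rm comp}(B_{R_1(1+\epsilon)})$ with $\chi=1$ on
$B_{R_1(1+\epsilon/2)}$ and $|\partial^\alpha\chi|\leq C^{|\alpha|+1}(|\alpha|!)^2$ for
all $\alpha$. (The usual cut-offs built from $\re^{-1/t}$ have this property.) Then
$[\chi]_{n,Cn^2}\leq C$.

\subsection{The solution inside the PML}

The following lemma is the reason that $\Gamma_\tr$ need only be $C^{1,1}$. The sign
property in its proof is also the basis of \cite[Lemma 4.4]{GLS23}.

\begin{lemma}[No loss in the layer]\label{lem:layer}
For all $g\in L^2(\Omega)$, $\|(1-\chi)Sg\|_{H^2(\Omega)}\leq C\|g\|$.
\end{lemma}

\begin{proof}
Suppose that $z\in X$ vanishes for $r\leq R_1(1+\epsilon/4)$. By \eqref{eq:Ab},
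\[
\int_\Omega b^{-1}(Lz)\overline z
=\int_\Omega s_1^{-2}|\Pi\nabla z|^2+s_2^{-2}|(I-\Pi)\nabla z|^2-k^2|z|^2
+\big(A\nabla z\cdot\nabla b^{-1}\big)\overline z .
\]
On $\supp z$ we have $\arg s_j\in[c,\pi/2-c]$, and so $\Im s_j^{-2}\leq-c$. The
imaginary part of the identity thus bounds $\|\nabla z\|^2$ by
$C(\|Lz\|+\|\nabla z\|)\|z\|$, and the real part then gives the same bound for
$k^2\|z\|^2$. Since $\|z\|\leq k^{-1}\|z\|_{H^1_k}$ and $k$ is large,
\begin{equation}\label{eq:layer}
\|z\|_{H^1_k}\leq Ck^{-1}\|Lz\| .
\end{equation}

Let $u:=Sg$ and fix an integer $J\geq M+1$. Choose smooth cut-offs
$\psi_0,\dots,\psi_J$ that vanish for $r\leq R_1(1+\epsilon/4)$, with $\psi_J=1-\chi$
and $\psi_{j-1}=1$ near $\supp\psi_j$. The commutator $[L,\psi_j]$ is of first order and
independent of $k$, so \eqref{eq:layer} gives
\[
\|L(\psi_ju)\|\leq C\|g\|+C\|\psi_{j-1}u\|_{H^1}
\leq C\|g\|+Ck^{-1}\|L(\psi_{j-1}u)\| .
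\]
By \eqref{eq:S}, $\|L(\psi_0u)\|\leq Ck^{M+1}\|g\|$, and so
$\|L(\psi_Ju)\|\leq C\|g\|$. The result follows from \eqref{eq:layer} and \eqref{eq:H2}.
\end{proof}

\subsection{A local bound on $n$ derivatives}

Let $U_t$ denote either the ball $B_t$ or the half-ball $B_t\cap\{y_d>0\}$.

\begin{lemma}[Differentiating the equation]\label{lem:local}
Let $w\in C^\infty(\overline{U_1})$, with $w=0$ on $\{y_d=0\}$ in the half-ball case,
satisfy
\begin{equation}\label{eq:local}
\sum_{i,j}a_{ij}\partial_i\partial_jw+k\sum_ja_j\partial_jw+k^2a_0w=F .
\end{equation}
Suppose that $\Re\sum a_{ij}\xi_j\overline{\xi_i}\geq|\xi|^2/C_0$ for all
$\xi\in\mathbb C^d$, that $|\nabla a_{ij}|\leq C_0$, and that every coefficient
$\varphi\in\{a_{ij},a_j,a_0\}$ satisfies $[\varphi]_{n,\rho}\leq C_0$, where
$1\leq\rho\leq k/(n+2)$. Let $W:=\|w\|_{H^1(U_1)}+[F]_{n,C_0k}$. Then
$[w]_{n,Ck}\leq Ck^2W$ on $U_{1/2}$, with $C$ depending only on $C_0$.
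\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(U_1)$. Fix
$\zeta\in C^\infty_{\rm comp}(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. We find
$\kappa\geq1$ and $\tau\geq\max\{1,C_0\}$, depending only on $C_0$, such that
\begin{equation}\label{eq:claim}
\|\zeta^{|\alpha|}\partial^\alpha w\|\leq W\kappa^{\alpha_d}(\tau k)^{|\alpha|}
\qquad\text{for }|\alpha|\leq n+2 .
\end{equation}
The lemma then follows from the embedding $H^2(U_{1/2})\subset L^\infty(U_{1/2})$.

The bound \eqref{eq:claim} is clear for $|\alpha|\leq1$. Let $2\leq m\leq n+2$, assume
it for $|\alpha|<m$, and set $E:=W(\tau k)^m$. The constants $C$ below are independent
of $m$, $\kappa$, and $\tau$.

\emph{Step 1: the differentiated equation.} For $|\beta|=m-2$, let
$F_\beta:=\sum a_{ij}\partial_i\partial_j\partial^\beta w$. Applying $\partial^\beta$ to
\eqref{eq:local} expresses $F_\beta-\partial^\beta F$ as a sum of terms
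\[
-\binom\beta\gamma k^{2-|\nu|}\,\partial^\gamma\varphi\;\partial^{\beta-\gamma+\nu}w,
\qquad \gamma\leq\beta,\quad|\nu|\leq2,\quad\gamma\neq0\text{ if }|\nu|=2,
\]
where $\varphi$ is a coefficient. Each involves fewer than $m$ derivatives of $w$. After
multiplication by $\zeta^m$, such a term therefore has norm at most
\[
C_0E\kappa^{\beta_d+2}\,\tau^{|\nu|-2}\binom\beta\gamma t^{|\gamma|},
\qquad t:=\frac{\rho}{\tau k}\leq\frac1{n\tau}.
\]
By \eqref{eq:binom}, the sum of $\binom\beta\gamma t^{|\gamma|}$ over $\gamma\neq0$ is
at most $\re^{1/\tau}-1\leq2/\tau$, and the sum over all $\gamma$ is at most $\re$. Also
$\|\partial^\beta F\|\leq CW(C_0k)^{m-2}\leq CE/\tau$. Thus
\begin{equation}\label{eq:Fbeta}
\|\zeta^mF_\beta\|\leq CE\kappa^{\beta_d+2}/\tau .
\end{equation}

\emph{Step 2: $|\alpha|=m$ and $\alpha_d\leq2$.} Write
$\partial^\alpha=\partial_i\partial_j\partial^\beta$ with $\beta_d=0$. The function
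$z:=\zeta^m\partial^\beta w$ vanishes on $\partial U_1$ and is supported away from
$\partial B_1$. It therefore satisfies the standard $H^2$ estimate
$\|z\|_{H^2}\leq C(\|\sum a_{ij}\partial_i\partial_jz\|+\|z\|_{H^1})$. Since
$|\nabla\zeta^m|\leq Cm\zeta^{m-1}$, $|\nabla^2\zeta^m|\leq Cm^2\zeta^{m-2}$, and
$m\leq k$, we obtain from \eqref{eq:Fbeta} and the induction hypothesis that
\[
\|\zeta^m\partial^\alpha w\|\leq C\big(\|\zeta^mF_\beta\|
+k\|\zeta^{m-1}\nabla\partial^\beta w\|+k^2\|\zeta^{m-2}\partial^\beta w\|\big)
\leq CE\kappa^2/\tau .
\]

\emph{Step 3: $|\alpha|=m$ and $\alpha_d>2$.} We use a second induction, on $\alpha_d$.
Write $\partial^\alpha=\partial_d^2\partial^\beta$. Then
\[
a_{dd}\,\partial^\alpha w=F_\beta
-\sum_{(i,j)\neq(d,d)}a_{ij}\partial_i\partial_j\partial^\beta w,
\qquad|a_{dd}|\geq1/C_0,
\]
and each term in the sum has at most $\alpha_d-1$ derivatives in $y_d$. Hence
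\[
\|\zeta^m\partial^\alpha w\|\leq CE\kappa^{\alpha_d}(1/\tau+1/\kappa).
\]

Let $C\geq1$ exceed the constants in Steps 2 and 3. Both steps give \eqref{eq:claim} if
we take $\kappa:=2C$ and $\tau:=\max\{C\kappa^2,C_0\}$.
\end{proof}

\subsection{The decomposition for band-limited data}

\begin{lemma}[Band-limited data]\label{lem:low}
Fix $\Lambda\geq1$, and let $g\in L^2(\R^d)$ have Fourier transform supported in
$\{|\xi|\leq\Lambda k\}$. Then $S(g|_\Omega)=v_1+v_2$, where $v_1,v_2\in X$, the function
$v_2$ is smooth on $\overline\Omega$ and supported in $\supp\chi$, and
\[
\|v_1\|_{H^2(\Omega)}\leq C\|g\|_{L^2(\R^d)},\qquad
[v_2]_{n,Ck}\leq Ck^{M+4}\|g\|_{L^2(\R^d)} .
\]
\end{lemma}

\begin{proof}
Normalise so that $\|g\|_{L^2(\R^d)}=1$.

\emph{Step 1: smoothing the coefficients.} Let $\omega$ be a Schwartz function whose
Fourier transform is supported in $B_1$ and equals $1$ near $0$. Let $\widetilde A$ and
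$\widetilde b$ be the convolutions of $A$ and $b$ with $k^{d/2}\omega(k^{1/2}\,\cdot\,)$.
They are bounded and have frequencies at most $k^{1/2}$, so Bernstein's inequality gives
\begin{equation}\label{eq:Bernstein}
|\partial^\alpha\widetilde A|+|\partial^\alpha\widetilde b|\leq Ck^{|\alpha|/2}
\qquad\text{for all }\alpha .
\end{equation}
The function $\omega$ has integral $1$ and all its higher moments vanish. By Taylor's
theorem, $\|A-\widetilde A\|_{W^{1,\infty}}+\|b-\widetilde b\|_{L^\infty}\leq C_Jk^{-J}$
for every fixed $J$. Thus
$\widetilde L:=-\nabla\cdot(\widetilde A\nabla)-k^2\widetilde b$ satisfies
$\|L-\widetilde L\|_{X\to L^2}\leq Ck^{-2M-2}$. By \eqref{eq:S} and a Neumann series,
$\widetilde L$ has an inverse $\widetilde S$, and
\[
\|\widetilde S\|_{L^2\to X}\leq Ck^{M+1},\qquad
\|S-\widetilde S\|_{L^2\to X}=\|S(\widetilde L-L)\widetilde S\|_{L^2\to X}\leq C .
\]
Put $w:=\widetilde Sg$ and
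\[
v_1:=(1-\chi)Sg+\chi(S-\widetilde S)g,\qquad v_2:=\chi w .
\]
The bound on $v_1$ now follows from Lemma \ref{lem:layer}.

\emph{Step 2: the bound on $v_2$.} By elliptic regularity, $w$ is smooth on
$\overline\Omega\cap B_{R_1(1+\epsilon)}$. Since $\Gamma_D$ is analytic, we can cover
$\Omega\cap\supp\chi$ by finitely many sets $\Phi(U_{1/2})$ with the following
properties. Each $\Phi$ is a fixed analytic diffeomorphism of a neighbourhood of
$\overline{B_1}$ onto a subset of $B_{R_1(1+\epsilon)}$, we have
$\Phi(U_1)\subset\Omega$, and in the half-ball case $\Phi$ maps $\{y_d=0\}$ into
$\Gamma_D$. With $\Theta:=\Phi^{-1}$, the function $w\circ\Phi$ solves \eqref{eq:local}
with
\[
a_{ij}=(\widetilde A\nabla\Theta_i\cdot\nabla\Theta_j)\circ\Phi,\qquad
a_j=k^{-1}\big(\nabla\cdot(\widetilde A\nabla\Theta_j)\big)\circ\Phi,\qquad
a_0=\widetilde b\circ\Phi,\qquad F=-g\circ\Phi .
\]
The matrix $(a_{ij})$ is uniformly elliptic and uniformly Lipschitz, because
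$\widetilde A$ is close to $A$ in $W^{1,\infty}$. By analyticity, $D\Phi$, $D\Theta$,
and $D^2\Theta$ satisfy $[\,\cdot\,]_{n,Cn}\leq C$. Hence, by \eqref{eq:Bernstein} and
Lemma \ref{lem:calc}, every coefficient satisfies $[\,\cdot\,]_{n,Ck^{1/2}}\leq C$.
Fourier inversion and the Cauchy--Schwarz inequality give
$[g]_{n,\Lambda k}\leq Ck^{d/2}$, and so $[F]_{n,Ck}\leq Ck^2$ by Lemma
\ref{lem:calc}(ii).

Lemma \ref{lem:local} therefore applies with $\rho=Ck^{1/2}$ and $W\leq Ck^{M+2}$, and
gives $[w\circ\Phi]_{n,Ck}\leq Ck^{M+4}$ on $U_{1/2}$. Composing with $\Theta$ and
multiplying by $\chi$, again using Lemma \ref{lem:calc}, we obtain
$[v_2]_{n,Ck}\leq Ck^{M+4}$.
\end{proof}

\subsection{The decomposition for general data}

Given $g\in L^2(\Omega)$, let $v_0\in H^1_0(\Omega)$ solve the coercive problem
$(L+\mu k^2)v_0=g$. By \eqref{eq:Garding} and \eqref{eq:H2},
\[
\|v_0\|_{H^1_k}\leq(\Amin k)^{-1}\|g\|,\qquad\|v_0\|_{H^2(\Omega)}\leq C\|g\| .
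\]
Extended by zero, $v_0$ belongs to $H^1(\R^d)$. Let $\Lambda:=2\mu/\Amin$ and write
$\mu k^2v_0=g_{\rm Low}+g_{\rm High}$, where the two terms have Fourier transforms
supported in $\{|\xi|\leq\Lambda k\}$ and $\{|\xi|\geq\Lambda k\}$ respectively. By
Plancherel's theorem,
\[
\|g_{\rm Low}\|_{L^2(\R^d)}\leq\mu k^2\|v_0\|\leq C\|g\|,\qquad
\|g_{\rm High}\|_{L^2(\R^d)}\leq\frac{\mu k^2}{\Lambda k}\|\nabla v_0\|
\leq\frac12\|g\| .
\]
Since $Lv_0=g-g_{\rm Low}-g_{\rm High}$ in $\Omega$, Lemma \ref{lem:low} applied to
$g_{\rm Low}$ gives
\[
Sg=(v_0+v_1)+v_2+S(g_{\rm High}|_\Omega),
\]
where $v_0+v_1$ and $v_2$ satisfy the first and second bounds in \eqref{eq:decomp}
respectively. Now repeat the construction with $g_{\rm High}|_\Omega$ in place of $g$,
and so on. The norm of the data is at least halved each time. The terms $v_0+v_1$
therefore sum in $X$ to a function $\vH$, the terms $v_2$ sum in
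$X\cap C^n(\overline\Omega)$ to a function $\vL$, and the remainder tends to zero in $X$
by \eqref{eq:S}. Thus $Sg=\vH+\vL$, and \eqref{eq:decomp} holds with the constants
doubled. This proves Theorem \ref{thm:decomp}, and hence Theorem \ref{thm:main}. \qed

\end{document}
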